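# A closed formula for the combinatorial affine Schur–Weyl duality at roots of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $q$ not a root of unity, Du and Wan read the multisegment and the Drinfeld polynomials of a simple Ariki–Koike module from the columns and rows of its multipartition. We determine exactly when this reading is correct, and replace it by a closed formula valid for every $q^2\ne1$ and every ordering of the parameters. The formula is a maximum over plane partitions. It also gives a closed formula for the Mullineux involution and a closed criterion for a multipartition to be Kleshchev. Finally, we construct standard multipartitions, of the least possible level, for every such $q$.

## 1. Introduction

### Setting

Let $q\in\mathbb C^*$, and suppose that $\xi=q^2$ has order $e$ with $2\le e\le\infty$. Put $I=\mathbb Z/e\mathbb Z$, or $I=\mathbb Z$ if $e=\infty$. Let $H_r$ be the affine Hecke algebra of $GL_r$, with $(T_k-\xi)(T_k+1)=0$ and $T_kX_kT_k=\xi X_{k+1}$. Let $\sharp$ be the involution $T_k\mapsto-\xi T_k^{-1}$, $X_k\mapsto X_k^{-1}$. As usual, it suffices to consider *integral* modules, on which the eigenvalues of the $X_k$ are powers of $\xi$.

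A *segment* is a sequence $(j,j-1,\dots,j-t+1)$ in $I$. Its first entry is its *top* and its last entry is its *foot*. A multisegment is *aperiodic* if, for each $t$, some residue is not the top of any of its segments of length $t$. The simple integral modules are the
$$V_{\mathfrak m}=(L_{-\mathfrak m})^\sharp,\qquad \mathfrak m\text{ aperiodic of total length }r.$$
Here $L_\psi$ is the usual labelling by increasing segments [LTV], and $-\mathfrak m$ is obtained by negating all entries.

For $\kappa\in I^l$, let $H_r^\kappa=H_r/\langle\prod_p(X_1-\xi^{\kappa_p})\rangle$. Let $\lambda=(\lambda^{(1)},\dots,\lambda^{(l)})$ be a multipartition of $r$. The node $(a,b)$ of $\lambda^{(p)}$ has residue $\kappa_p+b-a$. Call $\lambda$ *regular* if $\lambda'=(\lambda^{(l)\prime},\dots,\lambda^{(1)\prime})$ is Kleshchev for $(-\kappa_l,\dots,-\kappa_1)$. In that case, $D^\lambda$ is the $\sharp$-twist of the Dipper–James–Mathas simple module labelled by $\lambda'$. These are all the simple $H^\kappa_r$-modules. For $e=\infty$, both $V_{\mathfrak m}$ and $D^\lambda$ agree with the modules of [DW].

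The *Drinfeld polynomials* $Q_1,Q_2,\dots$ of a simple $H_r$-module are those of the simple affine $q$-Schur algebra module corresponding to it under Schur–Weyl duality (see §6).

### Previous results

For $e=\infty$ and $\kappa_1\ge\dots\ge\kappa_l$, Du and Wan [DW], building on Vazirani [V], prove
$$D^\lambda\cong V_{\operatorname{col}(\lambda)},\qquad Q_k(x)=\prod_p\ \prod_{b\le\lambda^{(p)}_k}(1-\xi^{\kappa_p+b-k}x),\tag{1}$$
where $\operatorname{col}(\lambda)$ consists of the residue sequences of the columns. They also single out "standard" multipartitions, which label each simple integral module exactly once.

At roots of unity (1) fails, and the known substitutes are algorithms. Ariki, Jacon and Lecouvey [AJL] identify the correspondence with a crystal embedding. They compute it by passing through a chain of crystal isomorphisms to FLOTW multipartitions. Jacon and Lecouvey [JL] combine this with Mullineux's algorithm to compute the twist by $\sharp$, and they find the smallest cyclotomic quotient supporting a given simple module. Gerber [G] gives a Schensted-type algorithm.

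Kleshchev multipartitions have a direct description in level two [AKT], and there are iterative tests in general [G, J]. Allen, Isaac, Moscariello, Muth, Uwase and Walton [AIM+] recently obtained a non-iterative recognition theorem in every level and explicit changes of multicharge, both for $e=2$. Closed piecewise-linear formulas *starting from a multisegment* appear in [KZ] for $e=\infty$ and in [NSS] for affine Berenstein–Zelevinsky data.

To my knowledge, no closed formula for the multisegment or the Drinfeld polynomials of $D^\lambda$ was known for general $e$.

### New results

Form the *word* of $\lambda$ as follows. For $p=1,\dots,l$ in turn, write a marked letter, called a *ball*, with value $\kappa_p+\lambda^{(p)}_1$. Follow it by the *feet* of the columns of $\lambda^{(p)}$, that is, the residues of their bottom nodes, read from right to left. Let $N$ be the length of the word. Counting among its first $s$ letters, put
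$$w_i(s)=\#\{\text{feet equal to }i\}-\#\{\text{feet equal to }i+1\}-\#\{\text{balls equal to }i\}.$$
A *plane partition* is a finitely supported array $(\pi_{ab})_{a,b\ge1}$ with entries in $\{0,\dots,N\}$ that decreases weakly along rows and columns. Define
$$\boxed{\,G_t(i)=\max_{\pi\text{ with at most }t\text{ rows}}\ \sum_{a,b\ge1}w_{i+b-a}(\pi_{ab}).\,}$$
Define $G_t^*(i)$ in the same way, with "columns" in place of "rows".

**Theorem A.** *Let $2\le e\le\infty$, let $\kappa\in I^l$ be arbitrary, and let $\lambda$ be a multipartition of $r$.*

1. *$\lambda$ is regular if and only if $\sum_iG_r(i)=r$.*
2. *Suppose that $\lambda$ is regular and $D^\lambda\cong V_{\mathfrak m}$. Then $G_t(i)$ is the number of occurrences of $i$ among the last $t$ entries of the segments of $\mathfrak m$. Hence the segment with top $j$ and length $t$ has multiplicity*
$$\mathfrak m(j,t)=G_t(j)-G_{t-1}(j)-G_{t+1}(j+1)+G_t(j+1).$$
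3. *The Drinfeld polynomials of $D^\lambda$ are*
$$Q_k(x)=\prod_{j\in I}\prod_{t\ge k}(1-\xi^{j-k+1}x)^{\mathfrak m(j,t)}.$$
4. *If $D^\lambda\cong L_\psi$, then $G^*_t(i)$ is the number of occurrences of $i$ among the last $t$ entries of the segments of $\psi$.*

Thus transposing the plane partitions exchanges the two multisegment labels, which are related by the Zelevinsky involution.

For finite $e$, deleting $e$ equal consecutive columns of $\pi$ cannot decrease the sum, because $\sum_iw_i\le0$. So $(e-1)tN$ columns suffice in the definition of $G_t$.

**Corollary.** *Let $l=1$, $\kappa=0$, and let $\lambda$ be $e$-regular. The first $t$ columns of the Mullineux image of $\lambda$ contain $\sum_iG_t(i)$ nodes.*

The maxima are easy to evaluate. A *sweep* reads the word from left to right, carrying an initially empty bag (a multiset of residues).

- At a ball, put its value in the bag.
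- At a foot $j$, if the bag contains $j$, replace one copy by $j-1$ and keep the column.
- At a foot $j$, if the bag does not contain $j$, delete the bottom node of the column.

Call the result $J\lambda$. Let $B_t$ be the final bag of the sweep $J^{t-1}\lambda\to J^t\lambda$.

**Theorem B.** *For every multipartition $\lambda$, the diagram $J\lambda$ is a multipartition, and $G_t(i)$ is the number of $i$-nodes of $\lambda\setminus J^t\lambda$.*

The next result gives the exact range of validity of (1).

**Theorem C.** *For regular $\lambda$, each of the two assertions in (1) holds if and only if*
$$\kappa_p-\kappa_{p'}+\lambda^{(p)}_a-b+\lambda^{(p')\prime}_b-a+1\ne0\quad\text{in }I$$
*for all $p\le p'$ and all nodes $(a,b)$ of $\lambda^{(p')}$.*

In the setting of [DW], regularity says that $\kappa_p+\lambda_a^{(p)}$ decreases weakly with $p$. All these integers are then positive, and we recover (1). For $l=1$, the condition says that $\lambda$ is an $e$-core.

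Fix a total order on $I$. Call a pair $(\kappa,\lambda)$ *standard* if $\kappa$ is weakly decreasing, $J^r\lambda=\varnothing$, and no residue lies in all of $B_1,\dots,B_{r+1}$.

**Theorem D.** *For $r\ge1$, the map $(\kappa,\lambda)\mapsto D^\lambda$ is a bijection from standard pairs of size $r$ to isomorphism classes of simple integral $H_r$-modules. The standard pair of a module has the least level among all its multipartition labels. The inverse map is given by explicit reverse sweeps (§7).*

This differs from the choice in [DW] even for $e=\infty$. For $k$ copies of each of the segments $(0)$ and $(1)$, their standard multipartition has level $2k-1$, while ours has level $k$.

**Example.** Let $e=3$, $\kappa=(1,0)$ and $\lambda=((2,1),(2))$. With balls barred, the word is $\bar0\,2\,0\,\bar2\,1\,0$. Three sweeps delete the residues $\{2,1,0\}$, $\{0\}$ and $\{1\}$. Thus $\mathfrak m=(1,0,2)+(1)+(0)$, which is not $\operatorname{col}(\lambda)$. The value $G_2(0)=2$ is attained by the plane partition with rows $(6,6,2)$ and $(2)$. The bags are $\{2,2\},\{2,0\},\{2,0\},\{1,0\}$, so the pair is standard.

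**Sources of the method.** We use Littelmann paths [L] and their Pitman transforms [BBO]. Identity (8) below is the familiar mechanism behind the Pitman-transform proof of Greene's theorem. For $l=1$, the sweep is a form of Xu's algorithm [X]; compare [BK]. Its local rule is modelled on the carrier of a box–ball system. The main step here is a cyclic version of a product of Pitman transforms, together with its commutation relation (Lemma 3).

## 2. Crystal preliminaries

In a word in letters $\mathsf A,\mathsf R$, repeatedly cancel adjacent pairs $\mathsf{AR}$. Call the surviving letters $\mathsf R$ *free*. They are exactly the places where the running count $\#\mathsf R-\#\mathsf A$ reaches a new positive record.

**Multipartitions.** Write $\mathsf A$ for each addable $i$-node and $\mathsf R$ for each removable $i$-node. Read the components in order, each from right to left. Let $\varepsilon_i(\lambda)$ be the number of free letters, and obtain $E_i\lambda$ by removing all the corresponding nodes.

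**Multisegments.** Write $\mathsf R$ for each segment with foot $i$ and $\mathsf A$ for each segment with foot $i+1$. Read by decreasing length, with $\mathsf A$ before $\mathsf R$ at equal length. Let $\varepsilon_i(\mathfrak m)$ be the number of free letters, and obtain $E_i\mathfrak m$ by removing all the corresponding feet.

**Modules.** For a simple integral module $D$, let $\tilde e_iD$ be the socle of its $i$-restriction. Put $\varepsilon_i(D)=\max\{k:\tilde e_i^kD\neq0\}$ and $E_iD=\tilde e_i^{\,\varepsilon_i(D)}D$.

We quote the following results, translated by $\sharp$ into our conventions.

- **(F1)** [AM, A2] A multipartition is regular exactly when the operators $E_i$ reduce it to $\varnothing$. In that case, $\varepsilon_i(D^\lambda)=\varepsilon_i(\lambda)$ and $E_iD^\lambda\cong D^{E_i\lambda}$.
- **(F2)** [LTV, AJL, V] Aperiodic multisegments form the crystal $B(\infty)$, with $\varepsilon_i$ and $E_i=\tilde e_i^{\max}$ as above. Moreover, $\varepsilon_i(V_{\mathfrak m})=\varepsilon_i(\mathfrak m)$ and $E_iV_{\mathfrak m}\cong V_{E_i\mathfrak m}$.
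- **(F3)** [AM, K] Each connected component of the crystal of all $l$-multipartitions is an integrable highest weight crystal. It therefore embeds in $B(\infty)$ compatibly with all $\varepsilon_i$ and $\tilde e_i$.
- **(F4)** [JL, §2.4 and Theorem 4.1; V, §3] Let $\tau_t(i)$ count the segments of $\mathfrak m$ with top $i$ and length at least $t$, and let $\Lambda^\kappa_i=\#\{p:\kappa_p=i\}$. Then $V_{\mathfrak m}$ is an $H_r^\kappa$-module if and only if, for all $i$,
$$\Lambda_i^\kappa\ \ge\ \Lambda_i(\mathfrak m):=\max_{t\ge1}\bigl(\tau_t(i)-\tau_t(i-1)\bigr).$$

Let $\partial\mathfrak m$ be obtained by removing the foot of every segment. Let $c_i(\mathfrak m)$ be the number of feet equal to $i$. Write $\delta_i$ for the $i$th unit vector in $\mathbb R^I$.

**Lemma 1.** *We have*
$$\varepsilon_i(\mathfrak m)=\max\{\varepsilon_{i+1}(\partial\mathfrak m),\ c_i(\mathfrak m)-c_{i+1}(\mathfrak m)\},$$
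$$c(E_i\mathfrak m)=c(\mathfrak m)-\varepsilon_i(\mathfrak m)\delta_i+\varepsilon_{i+1}(\partial\mathfrak m)\delta_{i+1},\qquad \partial E_i\mathfrak m=E_{i+1}\partial\mathfrak m.$$

*Proof.* The $(i+1)$-word of $\partial\mathfrak m$ is the prefix of the $i$-word of $\mathfrak m$ coming from segments of length at least two. The rest of the $i$-word has the form $\mathsf A\cdots\mathsf A\mathsf R\cdots\mathsf R$, and the final running count is $c_i-c_{i+1}$. This gives the first identity.

Whether a letter is free depends only on the preceding letters. So the segments of length at least two shortened by $E_i$ correspond to the segments of $\partial\mathfrak m$ shortened by $E_{i+1}$. They acquire foot $i+1$, while shortened segments of length one disappear. This gives the other two identities. ∎

## 3. A cyclic Pitman transform

For a continuous function $f$ on $[0,N]$ with $f(0)=0$, put $f^\uparrow(s)=\max_{[0,s]}f$. We use Skorokhod's characterization: $f^\uparrow$ is the unique continuous nondecreasing function $h\ge f$ with $h(0)=0$ that is locally constant on $\{h>f\}$. Indeed, any such $h$ satisfies $h\ge f^\uparrow$, and $h(s)=f(u)$ for the last $u\le s$ at which $h(u)=f(u)$.

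A *path* is a family $w=(w_i)_{i\in I}$ of Lipschitz functions on $[0,N]$, where $N\ge1$, such that:

- $w_i(0)=0$, and $w_i\le0$ on $[0,1]$;
- if $e<\infty$, then $\sum_iw_i\le-1$ on $[1,N]$;
- if $e=\infty$, then almost all $w_i$ are zero.

Define its *regulator* $c=c^w$ by
$$c_i(s)=\sup\Bigl\{\sum_{k=0}^{K-1}w_{i+k}(s_k):\ K\ge0,\ \ s\ge s_0\ge\dots\ge s_{K-1}\ge0\Bigr\}.\tag{2}$$

**Lemma 2.** *The supremum is attained, and $c_i$ is Lipschitz. The regulator is the unique family of continuous nondecreasing functions such that:*

1. *every $c_i$ vanishes on $[0,1]$, and $c_i=0$ for $i\gg0$ if $e=\infty$;*
2. *$\beta_i:=c_i-c_{i+1}-w_i\ge0$, and $c_i$ is locally constant on $\{\beta_i>0\}$.*

*In particular, $c_i=(w_i+c_{i+1})^\uparrow$.*

*Proof.* The terms with $s_k<1$ form a nonpositive tail and may be dropped. Suppose that $e<\infty$ and all $s_k\ge1$. Let $M$ be a common Lipschitz constant of the $w_i$. A block of $e$ consecutive terms sums to at most $-1+eM(s_{\rm first}-s_{\rm last})$. Hence
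$$\sum_{k<K}w_{i+k}(s_k)\le A-K/e,\tag{3}$$
with $A$ depending only on $w$. So $K$ may be bounded independently of $s$. For $e=\infty$ this is clear. It follows that the supremum is attained. Replacing each $s_k$ by $\min(s_k,s')$ shows that $c_i$ is Lipschitz.

Monotonicity, property 1 and the identity $c_i=(w_i+c_{i+1})^\uparrow$ follow from (2). Property 2 follows from Skorokhod's characterization.

Conversely, suppose that $\tilde c$ has the stated properties. Then $\tilde c_i=(w_i+\tilde c_{i+1})^\uparrow$. Iterating gives, for each $K\ge1$,
$$\tilde c_i(s)=\max_{s\ge s_0\ge\dots\ge s_{K-1}\ge0}\Bigl(\sum_{k<K}w_{i+k}(s_k)+\tilde c_{i+K}(s_{K-1})\Bigr).$$
Since $\tilde c\ge0$, we get $\tilde c\ge c$. For large $K$, the last term vanishes at a maximizer. If $e=\infty$, this is property 1. If $e<\infty$, a nonzero last term forces $s_{K-1}>1$, and then (3) makes the total negative, which is impossible. Hence $\tilde c\le c$. ∎

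Write $(Cv)_j=2v_j-v_{j-1}-v_{j+1}$. Define
$$\varepsilon_i(w)=w_i^\uparrow(N),\qquad P_iw=w-C(w_i^\uparrow\delta_i),\qquad Jw=w-Cc^w.$$
The map $P_i$ is the usual Pitman transform.

Both $P_iw$ and $Jw$ are paths. They agree with $w$ on $[0,1]$, and for finite $e$ they have the same coordinate sum as $w$. For $e=\infty$, we have $c_j=0$ for $j\gg0$ and $c_j=c_{j+1}$ for $j\ll0$, so $Cc$ has finite support.

**Lemma 3.** *Put $c=c^w$, $g=w_i^\uparrow$ and $g'=((Jw)_{i+1})^\uparrow$. Then*
$$g=\max(g',\,c_i-c_{i+1}),\qquad c^{P_iw}=c-g\delta_i+g'\delta_{i+1},\qquad JP_iw=P_{i+1}Jw.$$

*Proof.* Put $\Delta=c_i-c_{i+1}$. By the definitions,
$$\Delta=w_i+\beta_i=(Jw)_{i+1}+\beta_{i+1}.\tag{4}$$
In particular, $g,g'\le\Delta^\uparrow$. Fix $s$, and let $u$ and $v$ be the first and last maximizers of $\Delta$ on $[0,s]$.

If $\beta_i(u)>0$, then $u>0$ and $c_i$ is constant near $u$. Then $\Delta$ is nonincreasing near $u$, contrary to the choice of $u$. Thus $\beta_i(u)=0$, and $g(s)=\Delta^\uparrow(s)$.

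If $v<s$ and $\beta_{i+1}(v)>0$, then $\Delta$ is nondecreasing near $v$, contrary to the choice of $v$. Thus $v=s$ or $\beta_{i+1}(v)=0$. We have proved
$$g=\Delta^\uparrow=\max(g',\Delta).\tag{5}$$

Put $h=g-g'=\max(0,\Delta-g')$. By (4), $0\le h\le\beta_{i+1}$. We check the conditions of Lemma 2 for the path $P_iw$ and the family $\bar c=c-g\delta_i+g'\delta_{i+1}$.

Property 1 is clear, and $\bar c_{i+1}$ is nondecreasing. For $u\le x\le s$, we have $\Delta(x)\le\Delta(u)+c_i(s)-c_i(u)$. By (5), this gives $g(s)-g(u)\le c_i(s)-c_i(u)$. So $\bar c_i$ is nondecreasing too.

Direct substitution, also valid for $e=2$, gives
$$\bar c_j-\bar c_{j+1}-(P_iw)_j=\begin{cases}\beta_i+h&j=i,\\ \beta_{i+1}-h&j=i+1,\\ \beta_j&\text{otherwise.}\end{cases}$$
These functions are nonnegative. It remains to check local constancy in three cases.

- Where $\beta_i>0$, the sum $c_i=\bar c_i+g$ is locally constant. Both summands are nondecreasing, so $\bar c_i$ is locally constant.
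- On the open set $\{h>0\}$, we have $g=\Delta$, so $\bar c_i=c_{i+1}$. This is locally constant because $\beta_{i+1}\ge h>0$.
- Where $\beta_{i+1}>h$, the function $c_{i+1}$ is locally constant. Also $g'\ge\Delta-h>(Jw)_{i+1}$, so $g'$ is locally constant. Hence so is $\bar c_{i+1}$.

Thus $\bar c=c^{P_iw}$. Finally,
$$JP_iw=w-C(g\delta_i+\bar c)=Jw-C(g'\delta_{i+1})=P_{i+1}Jw.\qquad∎$$

Define *matched* pairs $(w,\mathfrak m)$ inductively. A path with all $w_i\le0$ is matched with the empty multisegment. If, for some $i$, we have $\varepsilon_i(w)=\varepsilon_i(\mathfrak m)$ and $(P_iw,E_i\mathfrak m)$ is matched, then $(w,\mathfrak m)$ is matched.

**Proposition 4.** *If $(w,\mathfrak m)$ is matched, then $c^w(N)=c(\mathfrak m)$, and $(Jw,\partial\mathfrak m)$ is matched.*

*Proof.* In the initial case, $c^w=0$ and $Jw=w$.

For the inductive step, put $a=\varepsilon_i(w)=\varepsilon_i(\mathfrak m)$. By induction, $c^{P_iw}(N)=c(E_i\mathfrak m)$. Call this vector $z$. By Lemmas 3 and 1, both pairs
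$$(\gamma,x)=\bigl(c^w(N),\,\varepsilon_{i+1}(Jw)\bigr),\qquad(\gamma,x)=\bigl(c(\mathfrak m),\,\varepsilon_{i+1}(\partial\mathfrak m)\bigr)$$
satisfy
$$\gamma=z+a\delta_i-x\delta_{i+1},\qquad a=\max(x,\gamma_i-\gamma_{i+1})=x+\max(0,\,z_i-z_{i+1}+a).$$
These equations determine $x$ and then $\gamma$, so the two pairs are equal.

Moreover, $(P_{i+1}Jw,E_{i+1}\partial\mathfrak m)=(JP_iw,\partial E_i\mathfrak m)$ is matched by induction. Hence $(Jw,\partial\mathfrak m)$ is matched. ∎

## 4. The plane partition formula

For a path $w$, let $\Gamma_t^i(w)$ be the supremum of $\sum w_{i+b-a}(\pi_{ab})$ over finitely supported plane partitions with at most $t$ rows and *real* entries in $[0,N]$. Thus $\Gamma_0^i=0$.

**Proposition 5.** *For $t\ge1$,*
$$\Gamma^i_t(w)=c_i^w(N)+\Gamma^i_{t-1}(Jw).\tag{6}$$

*Proof.* By shifting residues, assume that $i=0$. Regard $w$ and $c=c^w$ as families indexed by $\mathbb Z$, periodic if $e<\infty$. For any family $y$ indexed by $\mathbb Z$, put $\langle y,\pi\rangle=\sum y_{b-a}(\pi_{ab})$. *Diagonal $k$* consists of the cells with $b-a=k$.

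We remove row $t$ one cell at a time. For $k\ge-t$, let $Y_k$ consist of the first $t-1$ rows and the cells $(t,b)$ with $b-t\le k$. Put
$$c^{[k]}_d=\begin{cases}c_d&d>k,\\0&d\le k,\end{cases}\qquad w^{[k]}=w-Cc^{[k]}.$$

**Claim.** *Let $k\ge1-t$, and fix the entries off diagonal $k$ of a plane partition supported on $Y_k$. Maximizing over the entries on diagonal $k$ gives*
$$\max_{\pi\text{ on }Y_k}\langle w^{[k]},\pi\rangle=\max_{\pi\text{ on }Y_{k-1}}\langle w^{[k-1]},\pi\rangle+\begin{cases}c_0(N)&k=0,\\0&k\ne0.\end{cases}\tag{7}$$

Put $f=w_k^{[k]}=w_k+c_{k+1}$ and $h=f^\uparrow=c_k$. Passing from $w^{[k]}$ to $w^{[k-1]}$ subtracts $2h$ from coordinate $k$ and adds $h$ to coordinates $k\pm1$. For $u\le v$, we have
$$\max_{[u,v]}f=\max_{[u,v]}(f-2h)+h(u)+h(v).\tag{8}$$
This is clear if $h(u)=h(v)$. Otherwise the left side is $h(v)$. Also $f-2h\le-h\le-h(u)$ on $[u,v]$, with equality at the first point of $[u,v]$ where $f=h(u)$. This proves (8).

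The cells of $Y_k$ on diagonal $k$ are $(a,a+k)$ for $a_0\le a\le t$, where $a_0=\max(1,1-k)$. Their entries range independently over intervals $[u_a,v_a]$. Here $u_a$ is the larger of the entries to the right and below. Similarly, $v_a$ is the smaller of the entries to the left and above, where positions outside the quadrant count as $N$.

We have $u_t=0$, so the last cell contributes $h(v_t)$. By (8), the whole diagonal contributes
$$\sum_{a=a_0}^{t-1}\max_{[u_a,v_a]}(f-2h)+h(v_{a_0})+\sum_{a=a_0}^{t-1}\bigl(h(u_a)+h(v_{a+1})\bigr).$$
The numbers $u_a$ and $v_{a+1}$ are the entries $\pi_{a,a+k+1}$ and $\pi_{a+1,a+k}$ in some order. If $k\ne0$, then $v_{a_0}$ is the one remaining entry on diagonals $k\pm1$. If $k=0$, no entry remains and $v_{a_0}=N$. This proves the claim.

Cells of $Y_{-t}$ lie on diagonals $d\ge2-t$, where $w_d^{[-t]}=(Jw)_d$. Applying (7) repeatedly, we obtain, for every $k\ge0$,
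$$\sup_{\pi\text{ on }Y_k}\langle w^{[k]},\pi\rangle=c_0(N)+\Gamma^0_{t-1}(Jw).$$
For large $k$, a given $\pi$ with at most $t$ rows is supported on $Y_k$ and satisfies $\langle w^{[k]},\pi\rangle=\langle w,\pi\rangle$. This proves "$\le$" in (6).

Conversely, let $\pi'$ have at most $t-1$ rows. Choose $k\ge0$ such that $\pi'$ vanishes on all diagonals beyond $k$. Use (7) to optimize diagonals $1-t,\dots,k$ in turn. This gives $\pi$ on $Y_k$, still zero beyond diagonal $k$, with
$$\langle w^{[k]},\pi\rangle\ge c_0(N)+\langle Jw,\pi'\rangle.$$
Since diagonal $k+1$ is zero, the only possible nonzero entry on diagonal $k$ is $s=\pi_{1,k+1}$. Therefore
$$\langle w^{[k]},\pi\rangle=\langle w,\pi\rangle+c_{k+1}(s).$$
Extend the first row of $\pi$ by a finite sequence attaining $c_{k+1}(s)$ in (2). The resulting plane partition has $w$-weight $\langle w^{[k]},\pi\rangle$. This proves "$\ge$". ∎

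Propositions 4 and 5 give the following general result.

**Theorem 6.** *If $(w,\mathfrak m)$ is matched, then*
$$\Gamma_t^i(w)=\sum_{k=0}^{t-1}c_i(\partial^k\mathfrak m).$$
*This is the number of occurrences of $i$ among the last $t$ entries of the segments of $\mathfrak m$.* ∎

## 5. Application to multipartitions

We allow words to be padded with empty columns. Choose $W_p\ge\lambda^{(p)}_1$. Component $p$ then contributes the ball $\kappa_p+W_p$, followed by the feet $\kappa_p+b-\lambda_b^{(p)\prime}$ for $b=W_p,\dots,1$. The introduction uses $W_p=\lambda_1^{(p)}$. We keep the $W_p$ fixed when nodes are removed.

Let $w^\lambda$ be the piecewise linear path with step $-\delta_j$ for a ball $j$ and step $\delta_j-\delta_{j-1}$ for a foot $j$, each taking unit time. It interpolates the functions $w_i$ of §1. It is a path in the sense of §3 because the first letter is a ball.

Removing the bottom $j$-node of a column changes its foot to $j+1$, and so subtracts $C\delta_j$ from its step.

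**Lemma 7.** *We have $\varepsilon_i(w^\lambda)=\varepsilon_i(\lambda)$ and $P_iw^\lambda=w^{E_i\lambda}$.*

*Proof.* Write $\mathsf R$ for each up-step of $w^\lambda_i$ and $\mathsf A$ for each down-step. Assign the ball of component $p$ to its empty column $W_p+1$. Then $\mathsf R$ records a foot $i$, and $\mathsf A$ records a column whose first vacant node has residue $i$.

The first vacant node of column $b+1$ fails to be addable exactly when columns $b+1$ and $b$ have equal height. This is also exactly when the foot of column $b$ fails to be a removable node. In that case the two residues agree.

Our word is therefore the $i$-word of §2 with adjacent pairs $\mathsf{AR}$ inserted, and it has the same free letters. The function $(w_i^\lambda)^\uparrow$ has slope one on the free steps and is constant on the others. So $P_i$ subtracts $C\delta_i$ from precisely the free steps. ∎

**Lemma 8.** *The diagram $J\lambda$ is a multipartition, and $Jw^\lambda=w^{J\lambda}$. For the regulator of $w^\lambda$, the sweep deletes $c_i(N)$ nodes of residue $i$, and its final bag contains $\beta_i(N)$ copies of $i$. Padding does not affect the sweep.*

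*Proof.* Suppose that column $b+1$ is kept and column $b$ has the same height. The value just placed in the bag is the foot of column $b$, so column $b$ is also kept. In the same way, all padding columns are kept. Their only effect is to change the ball $\kappa_p+W_p$ to $\kappa_p+\lambda^{(p)}_1$. Thus $J\lambda$ is a multipartition, and padding has no effect.

After $s$ letters, let $\tilde c_i(s)$ count the deleted $i$-nodes and let $\tilde\beta_i(s)$ count the copies of $i$ in the bag. Interpolate linearly. Each of the three sweep rules preserves the identity
$$\tilde\beta_i=\tilde c_i-\tilde c_{i+1}-w_i^\lambda.$$
Moreover, $\tilde c_i$ increases only on unit intervals where $\tilde\beta_i$ is identically zero. By Lemma 2, $\tilde c$ is the regulator. Subtracting $C\tilde c$ from $w^\lambda$ gives $w^{J\lambda}$. ∎

Real plane partitions give the same supremum for $w^\lambda$ as integer ones. To see this, replace each $\pi_{ab}$ by $\lfloor\pi_{ab}+\theta\rfloor$, with a single $\theta$ uniformly distributed in $[0,1)$. The result is an integer plane partition. Its expected weight is the weight of $\pi$, because $w^\lambda$ is linear between integers. The supremum is finite by (6), and integer plane partitions have integer weights, so it is attained. Hence $G_t(i)=\Gamma_t^i(w^\lambda)$.

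**Proof of Theorem B.** Iterate (6) and apply Lemma 8. ∎

**Proof of Theorem A(2).** Choose a sequence of operators $E_i$ reducing $\lambda$ to $\varnothing$. Apply it to $D^\lambda\cong V_{\mathfrak m}$. By (F1), (F2) and Lemma 7, the pair $(w^\lambda,\mathfrak m)$ is matched. Theorem 6 gives the first assertion.

It follows that $G_t(j)-G_{t-1}(j)$ counts the segments whose $t$th entry from the foot is $j$. Those of length greater than $t$ are counted by $G_{t+1}(j+1)-G_t(j+1)$. Subtracting gives $\mathfrak m(j,t)$. ∎

**Proof of Theorem A(4).** We have $(D^\lambda)^\sharp\cong V_{-\psi}$, and $\sharp$ exchanges $i$-restriction with $(-i)$-restriction. The same argument shows that the path $\check w_i=w^\lambda_{-i}$ is matched with $-\psi$. Transposing plane partitions gives $\Gamma_t^{-i}(\check w)=G_t^*(i)$. Apply Theorem 6. ∎

**Proof of Theorem A(1).** Let $\lambda^0$ be the highest weight vertex in the crystal component of $\lambda$. Let $\mathfrak m$ be the image of $\lambda$ under the embedding in (F3). Its total length is $r-|\lambda^0|$.

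By Lemma 7, all coordinates of $w^{\lambda^0}$ are nonpositive and $(w^\lambda,\mathfrak m)$ is matched. Theorem 6 gives
$$\sum_iG_r(i)=r-|\lambda^0|.$$
By (F1), $\lambda$ is regular exactly when $\lambda^0=\varnothing$. ∎

**Proof of the Corollary.** Let $\nu$ be the Mullineux image of $\lambda$, so that $(D^\lambda)^\sharp\cong D^\nu$ (see [LTV, §2.4]). In level one, $D^\nu\cong L_\psi$, where $\psi$ consists of the rows of $\nu$ [AJL]. So the segment lengths of $\mathfrak m=-\psi$ are the parts of $\nu$. Sum Theorem A(2) over $i$. ∎

## 6. Drinfeld polynomials

To prove Theorem A(3), we check that the usual dictionary between multisegments and Drinfeld polynomials persists at roots of unity.

Fix $n>r$, and let $S$ be the affine $q$-Schur algebra $\mathcal S_\vartriangle(n,r)$. Its idempotent of weight $\omega=(1^r,0^{n-r})$ satisfies $1_\omega S1_\omega\cong H_r$. Hence each simple $H_r$-module $D$ is $1_\omega L$ for a unique simple $S$-module $L$ [Gr, §6.2]. The Drinfeld polynomials of $D$ are by definition those of $L$, normalized as in [DW].

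In this section only, allow arbitrary multisegments $\mathfrak n$ of total length $r$, possibly periodic or non-integral. Write their segments multiplicatively as $(zq^{t-1},zq^{t-3},\dots,zq^{1-t})$, with $z\in\mathbb C^*$. Define $\mathbf Q_{\mathfrak n}$ by
$$Q_k(x)=\prod_{\text{segments with }t\ge k}(1-zq^{t+1-2k}x).$$
Let $\mu(\mathfrak n)=(\deg Q_k)_k$. Let $M_{\mathfrak n}$ be the $H_r$-module induced from the sign characters attached to these segments.

For $e=\infty$, the module $V_{\mathfrak m}$ has Drinfeld polynomials $\mathbf Q_{\mathfrak m}$ by [DF, Theorem 4.4]. For finite $e$, we use two known results.

- **(F5)** [F, §§3–4] Replace $q$ by an indeterminate $v$, keeping the numbers $z$ fixed. The generic simple module with polynomials $\mathbf Q_{\mathfrak n}$ has a lattice. Its specialization $\mathcal W_{\mathfrak n}$ at $v=q$ has highest weight $\mu(\mathfrak n)$ and a simple head $\mathcal L_{\mathfrak n}$, with Drinfeld polynomials $\mathbf Q_{\mathfrak n}$. The $\mathcal L_{\mathfrak n}$ are all the finite-dimensional simple $S$-modules, without repetition.
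- **(F6)** [CG, Theorem 8.6.23; A1; LTV, §2.2] For aperiodic $\mathfrak m$, the module $V_{\mathfrak m}$ occurs in $M_{\mathfrak m}$. If it occurs in $M_{\mathfrak n}$, then the graded nilpotent orbit of $\mathfrak n$ lies in the closure of that of $\mathfrak m$.

In (F6), comparing kernels of powers of the nilpotent operator shows that either $\mathfrak n=\mathfrak m$ or $\mu(\mathfrak n)$ strictly dominates $\mu(\mathfrak m)$.

The generic segments in (F5) are pairwise unlinked. Those with equal $z$ are nested, and those with distinct $z$ lie in distinct cosets of $v^{2\mathbb Z}$. Their induced module is therefore simple [Z]. By [DF, Theorem 4.4], applied over $\overline{\mathbb C(v)}\cong\mathbb C$, it is the $\omega$-weight space of the generic simple module. Specializing, $1_\omega\mathcal W_{\mathfrak n}$ and $M_{\mathfrak n}$ have the same composition factors.

Now write $V_{\mathfrak m}\cong1_\omega\mathcal L_{\mathfrak n}$. This module occurs in $M_{\mathfrak n}$, so $\mathfrak n=\mathfrak m$ or $\mu(\mathfrak n)\rhd\mu(\mathfrak m)$. It also occurs in $M_{\mathfrak m}$. Hence $\mathcal L_{\mathfrak n}$ occurs in $\mathcal W_{\mathfrak m}$, and $\mu(\mathfrak n)\unlhd\mu(\mathfrak m)$. Therefore $\mathfrak n=\mathfrak m$, which proves Theorem A(3). ∎

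## 7. The column reading and standard multipartitions

**Proof of Theorem C.** The polynomials in (1) are $\mathbf Q_{\operatorname{col}(\lambda)}$, and $\mathfrak n\mapsto\mathbf Q_{\mathfrak n}$ is injective. Thus each assertion in (1) is equivalent to $\mathfrak m=\operatorname{col}(\lambda)$.

Call a sweep *full* if it shortens every nonempty column. If all sweeps are full, Theorems A and B give $\mathfrak m=\operatorname{col}(\lambda)$. Conversely, suppose that $\mathfrak m=\operatorname{col}(\lambda)$. Then sweep $a$ deletes as many nodes as $\lambda$ has columns of height at least $a$. By induction on $a$, all sweeps are full.

Suppose that the first $a-1$ sweeps are full. The unpadded word for sweep $a$ has balls $\kappa_p+\lambda_a^{(p)}$. Its feet are
$$\kappa_{p'}+b-\bigl(\lambda_b^{(p')\prime}-a+1\bigr),\qquad(a,b)\in\lambda^{(p')}.$$
This sweep is full exactly when no foot equals an earlier ball. That is the stated condition for row $a$. ∎

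**Lemma 9.** *If $D^\lambda\cong V_{\mathfrak m}$, then the multiplicity of $i$ in $B_t$ is*
$$B_t(i)=\Lambda_i^\kappa-\tau_t(i)+\tau_t(i-1).\tag{9}$$

*Proof.* By Theorems A and B, $J^{t-1}\lambda$ and $\partial^{t-1}\mathfrak m$ have the same vector $d$ of residue multiplicities. Sweep $t$ deletes the vector $\gamma=c(\partial^{t-1}\mathfrak m)$.

The path of the empty multipartition ends at $-\Lambda^\kappa$, and adding a $j$-node adds $C\delta_j$ to the endpoint. So the path of $J^{t-1}\lambda$ ends at $-\Lambda^\kappa+Cd$.

A segment with top $j$ and foot $f$ contributes $\delta_j-\delta_{j+1}+\delta_f-\delta_{f-1}$ to $Cd$. Hence
$$(Cd)_i=\tau_t(i)-\tau_t(i-1)+\gamma_i-\gamma_{i+1}.$$
By Lemma 8, $B_t(i)=\gamma_i-\gamma_{i+1}+\Lambda_i^\kappa-(Cd)_i$. This is (9). ∎

**Proof of Theorem D.** By Theorems A(1) and B, the condition $J^r\lambda=\varnothing$ says that $\lambda$ is regular. Write $D^\lambda\cong V_{\mathfrak m}$. Since $\tau_t=0$ for $t>r$, equation (9) gives
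$$\min_{1\le t\le r+1}B_t(i)=\Lambda^\kappa_i-\Lambda_i(\mathfrak m).$$
So the condition on the bags says that $\Lambda^\kappa=\Lambda(\mathfrak m)$.

Given an aperiodic $\mathfrak m$, exactly one weakly decreasing $\kappa$ satisfies this equation. By (F4), $V_{\mathfrak m}$ is an $H_r^\kappa$-module, so it is $D^\lambda$ for exactly one regular $\lambda$. This proves the bijection. Minimality of the level also follows from (F4).

It remains to construct $\lambda$ from $\mathfrak m$. Pad all words with $W_p=r$, and start from $J^r\lambda=\varnothing$. For $t=r,\dots,1$, fill the bag according to (9) and read the word of $J^t\lambda$ backwards.

- At a foot $j$, if the bag contains $j-1$, replace one copy by $j$.
- At a foot $j$, if the bag does not contain $j-1$, add a node at the bottom of the column.
- At a ball, remove one copy of its value from the bag.

After a forward step whose resulting foot is $j$, the bag contains $j-1$ exactly when the column was kept. So these rules undo the sweep letter by letter and produce $J^{t-1}\lambda$. After $r$ reverse sweeps we obtain $\lambda$. ∎

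The reverse sweeps work for every $\kappa$, in any order, with $\Lambda^\kappa\ge\Lambda(\mathfrak m)$. They therefore give all multipartition labels of a given simple module, for every $e$.
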